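# Krein's problem for higher order trace formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we determine all functions for which the trace formula of order $n$ holds for all perturbations of class $S_n$. We do this for self-adjoint operators, unitary operators and contractions. The answer is an explicit condition on the scalar Taylor remainder, and the critical modulus of continuity of $f^{(n)}$ is $1/\log\log(1/t)$. We also prove that the operator Taylor remainder is of weak trace class whenever $f^{(n)}$ is bounded.

## 1. Introduction and results

Fix $n\ge2$. Let $f\in C_b^{n-1}(\mathbb R)$, meaning that $f,\dots,f^{(n-1)}$ are bounded and continuous. For a self-adjoint $H$ on a separable Hilbert space and $V=V^*\in S_n$, put
$$\mathcal R_n(f;H,V)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}\Big|_{t=0}f(H+tV).$$
The derivatives exist in $S_n$ [LS]. Koplienko [K] for $n=2$, and Potapov, Skripka and Sukochev [PSS] for all $n$, found $\eta_n=\eta_{n,H,V}\in L^1(\mathbb R)$ such that, for sufficiently nice $f$,
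$$\operatorname{Tr}\mathcal R_n(f;H,V)=\int f^{(n)}(x)\,\eta_n(x)\,dx. \tag{1}$$

For which $f$ does (1) always hold? For $n=1$ this is M. G. Krein's problem, solved by Peller [P16]: the answer is the class of operator Lipschitz functions. For $n\ge2$ it is recorded as open in [CCGP26]. The best previous results are these.

* Formula (1) holds on the Besov class $B^n_{\infty,1}$ [P05, AP11]. In terms of the modulus of continuity $\omega$ of $f^{(n)}$, this covers the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$.
* For $n=2$ it holds under a Hilbert space factorization condition on the second divided difference [CLSS, CCGP24].
* For unitaries and contractions, Chattopadhyay, Pradhan and Skripka [CPS] prove the analogous formula on the class $\mathfrak F_n(\mathbb T)\supset B^n_{\infty,1}(\mathbb T)$ of functions whose $n$th divided difference lies in the integral projective tensor product.
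* For $f\in C^n$ the remainder need not be of trace class [CLPST, PSST]. Weak trace class bounds are known for $n=1$ [CPSZ], and in higher order for special functions such as $x^{n-1}|x|$ [CSZ].

**Notation.** We write $f^{[n]}(x_0,\dots,x_n)=f[x_0,\dots,x_n]$ for divided differences and $y^{\times k}$ for $k$ copies of $y$. Let $\tau_y$ be the Taylor polynomial of $f$ at $y$ of degree $n-1$, and put
$$F(x,y)=\frac{f(x)-\tau_y(x)}{(x-y)^n}=f[x,y^{\times n}].$$
A finite sequence $x_j\ne y$ is *lacunary at $y$* if $|x_{j+1}-y|\le\frac12|x_j-y|$. For a function $m$ on $[0,1)$ with averages $m_I$, put
$$\Sigma(m)=\sum_{I\subset[0,1)\text{ dyadic}}\Big(|I|\int_I|m-m_I|^2\Big)^{1/2}.$$
For a Hermitian matrix $H$ with spectral projections $P_x$ and a symbol $\phi$ on $\mathbb R^{m+1}$, put
$$T_\phi(V_1,\dots,V_m)=\sum\phi(x_0,\dots,x_m)P_{x_0}V_1P_{x_1}\cdots V_mP_{x_m}.$$
All bounds are uniform in $H$ and in the dimension. By taking direct sums, they also hold when each $x_j$ refers to its own matrix $H_j$. Bounded values of $\phi$ on the diagonal $D=\{x_0=\dots=x_m\}$ are harmless by Hölder's inequality, so symbols defined only off $D$ are extended by zero.

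**Theorem A.** *For $f\in C_b^{n-1}(\mathbb R)$ the following are equivalent.*

(a) *$\mathcal R_n(f;H,V)\in S_1$ for all self-adjoint $H$ and all $V=V^*\in S_n$.*

(b) *Condition (a) holds, $f^{(n-1)}$ is Lipschitz, and (1) holds for all such $H,V$.*

(c) *The functions $x\mapsto f[x,y^{\times(n-1)}]$ are operator Lipschitz, uniformly in $y\in\mathbb R$.*

(d) *$F$ is bounded and $\sup\Sigma\big(F(x(\cdot),y)\big)<\infty$. The supremum is over all $y$ and all step functions $x(\cdot)$ on $[0,1)$ whose successive values are lacunary at $y$.*

(e) *$T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_1$ is bounded for some (equivalently, all) $p_j\in(1,\infty)$ with $\sum1/p_j=1$.*

For $n=2$, (c) is in essence the factorization condition mentioned above. In that case (c)⇒(b) is essentially due to [CLSS, CCGP24], and (c)⇔(e) with $p_1=p_2=2$ is due to [CLPST]. The characterization for $n\ge3$ is new, and the explicit criterion (d) is new for every $n\ge2$.

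**Corollary B.** *Let $\omega$ be a concave modulus of continuity. Condition (b) holds for every $f\in C_b^n(\mathbb R)$ such that $f^{(n)}$ has modulus of continuity $O(\omega)$ if and only if*
$$\omega(t)=O\Big(\frac1{\log\log(1/t)}\Big)\qquad(t\to0).$$

Write $\|X\|_{1,\infty}=\sup_k k\,s_k(X)$, where $s_k$ are the singular values.

**Theorem C.** *If $f\in C_b^{n-1}(\mathbb R)$ and $f^{(n-1)}$ is Lipschitz, then*
$$\|\mathcal R_n(f;H,V)\|_{1,\infty}\le C_n\|f^{(n)}\|_\infty\|V\|_n^n .$$

Now let $f$ be a function on $\mathbb T$ with $\|f\|_{\mathcal F}=\sum(1+|k|)^{n-1}|\hat f(k)|<\infty$. For a contraction $T$ put $f(T)=\sum_{k\ge0}\hat f(k)T^k+\sum_{k>0}\hat f(-k)T^{*k}$. Let $\mathcal R_n^{\rm mult}(f;T,A)$ be the $n$th Taylor remainder of $s\mapsto f(e^{isA}T)$ between $s=0$ and $s=1$. By [CPS, Theorem 3.5], for $A=A^*\in S_n$ there are $\eta_1,\dots,\eta_n\in L^1(\mathbb T)$ such that, for all $f\in\mathfrak F_n(\mathbb T)$,
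$$\operatorname{Tr}\mathcal R_n^{\rm mult}(f;T,A)=\sum_{k=1}^n\int_{\mathbb T}f^{(k)}(z)\eta_k(z)\,dz. \tag{2}$$

**Theorem D.** *If $\|f\|_{\mathcal F}<\infty$, the following are equivalent.*

(i) *$\mathcal R_n^{\rm mult}(f;U,A)\in S_1$ for all unitary $U$ and all $A=A^*\in S_n$.*

(ii) *The function $x\mapsto f(e^{ix})$ satisfies the conditions of Theorem A.*

(iii) *$f^{(n-1)}$ is Lipschitz and, for all contractions $T$ and all $A=A^*\in S_n$, the remainder is in $S_1$ and (2) holds.*

The main step is (c)⇒(e). Sections 2 and 3 show that boundedness into $S_1$ depends only on the values of the symbol at the points $(y,\dots,y,w,\dots,w)$. Sections 4 and 5 build bounded symbols that agree with $f^{[n]}$ at those points. Adjacent grids and block-diagonal filtrations are used for linear Schur multipliers in [T]. The BMO argument in Section 4 follows an idea of Mei [Me].

## 2. Martingale estimates

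Fix $H$ and successively finer partitions $\mathcal P_0=\{\mathbb R\},\mathcal P_1,\dots,\mathcal P_N$ of $\mathbb R$. Put
$$E_sX=\sum_{K\in\mathcal P_s}P_KXP_K,\qquad d_s=E_s-E_{s+1}.$$
A *difference sequence* is a sequence with $a_s=d_sa_s$. We use three known results, whose constants depend only on the exponents.

**Burkholder inequalities** [JX]. For a difference sequence put
$$\|a\|_c=\Big\|\sum E_{s+1}(a_s^*a_s)\Big\|_{p/2}^{1/2},\qquad\|a\|_r=\|a^*\|_c,\qquad\|a\|_d=\Big(\sum\|a_s\|_p^p\Big)^{1/p}.$$
For $2\le p<\infty$, $\|\sum a_s\|_p$ is comparable to the largest of these. For $1<p\le2$ it is comparable to the infimum of $\|a'\|_c+\|a''\|_r+\|a'''\|_d$ over decompositions $a=a'+a''+a'''$ into difference sequences.

**Cuculescu projections** [C]. For $Y\ge0$, $1\le u\le\infty$ and $k\ge1$ there are projections $q_0\le\dots\le q_N$ with $q_s=E_sq_s$ and
$$\operatorname{rank}(1-q_0)\le k,\qquad\|q_sE_s(Y)q_s\|\le\lambda:=k^{-1/u}\|Y\|_u .$$
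The rank bound follows from the usual estimate $\lambda\operatorname{Tr}(1-q_0)\le\operatorname{Tr}((1-q_0)Y)$ and Hölder's inequality.

**Interpolation** [Mu]. A linear map bounded on $S_2$ and from $S_\infty$ to martingale BMO is bounded on $S_p$ for $2<p<\infty$. For our filtration and $E_NX=0$, the BMO norm is comparable to
$$\max_s\|d_sX\|+\max_s\max_{K\in\mathcal P_s}\big(\|(1-P_K)XP_K\|+\|P_KX(1-P_K)\|\big). \tag{3}$$
Indeed, $E_s(|X-E_sX|^2)=\sum_{K\in\mathcal P_s}|(1-P_K)XP_K|^2$.

A *coefficient* $u_s$ is a function of $H$ that is bounded by $1$ and constant on the cells of $\mathcal P_{s+1}$. It commutes with the range of $E_{s+1}$. For $\emptyset\ne\Gamma\subset\{1,\dots,m\}$ put
$$\Pi_\Gamma(V_1,\dots,V_m)=\sum_sY_{s,1}\cdots Y_{s,m},\qquad Y_{s,j}=\begin{cases}d_sV_j,&j\in\Gamma,\\E_{s+1}V_j,&j\notin\Gamma.\end{cases}$$

**Lemma 1.** *Let $1<p,p_j<\infty$ and $1/r=\sum1/p_j\le1$.*

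(i) *For any coefficients, the transform $V\mapsto\sum u_s(d_sV)v_s$ is bounded on $S_p$.*

(ii) *$\Pi_\Gamma:\prod S_{p_j}\to S_r$ is bounded if $r>1$ or $|\Gamma|\ge2$.*

(iii) *$\Pi_\Gamma:\prod S_{p_j}\to S_{1,\infty}$ is bounded if $r=1$.*

*Proof.* (i) For $p\ge2$ the transform increases none of the three Burkholder norms. Duality gives $p<2$.

(ii) Let $z_s$ be independent and uniform on $\mathbb T$, and put $M_z=\sum z_sd_s$. Let $\Pi(A,B)=\sum d_sA\,E_{s+1}B$. Since $d_s(d_sA\cdot B)=d_sA\,E_{s+1}B+d_s(d_sA\,d_sB)$,
$$\Pi(A,B)=\mathbb E\,M_{\bar z}(M_zA\cdot B)-\mathbb E\,M_{\bar z^2}(M_zA\cdot M_zB).$$
By (i), $\Pi$ and its mirror image $\sum E_{s+1}A\,d_sB$ are bounded when the target exponent exceeds $1$. As $d_s\Pi(A,B)=d_sA\,E_{s+1}B$, each $\Pi_{\{i\}}$ is an iterate of these two maps. This settles $|\Gamma|=1$.

If $|\Gamma|=t\ge2$, cut $\{1,\dots,m\}$ into $t$ consecutive blocks, each containing one point of $\Gamma$. The case just proved applies to each block; call the outputs $W_1,\dots,W_t$. Then
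$$\Pi_\Gamma=\sum_sd_sW_1\cdots d_sW_t=\mathbb E\,M_{\bar z^{t-1}}W_1\cdot M_zW_2\cdots M_zW_t,$$
and Hölder's inequality applies.

(iii) Only the last step of the iteration remains, namely $\Pi:S_p\times S_{p'}\to S_{1,\infty}$. The identity
$$\Pi(A,B)+\Pi(B^*,A^*)^*=AB-E_NA\,E_NB-\sum d_sA\,d_sB$$
lets us assume $p\le2$. Let $\|A\|_p=\|B\|_{p'}=1$, and write $d_sA=a_s+b_s+c_s$ with $\|a\|_c,\|b\|_r,\|c\|_d\lesssim1$.

For small $\varepsilon>0$ put $G_s=\varepsilon+\sum_{t\ge s}E_{t+1}(a_t^*a_t)$ and $w_s=G_s^{(2-p)/4}$. These are the usual weights for conditioned Hardy spaces. We have $w_s=E_{s+1}w_s$, $w_s^2\le w_0^2$, and $\|w_0^2\|_u\lesssim1$, where $1/u=1-2/p'$. Concavity of $G\mapsto\operatorname{Tr}G^{p/2}$ gives
$$\sum\|a_sw_s^{-1}\|_2^2=\sum\operatorname{Tr}G_s^{p/2-1}(G_s-G_{s+1})\le\tfrac2p\operatorname{Tr}G_0^{p/2}\lesssim1 .$$
Define $\tilde w_s$ in the same way from $b_s^*$. Fix $k\ge1$.

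* Take Cuculescu projections $q_s$ for $B^*w_0^2B\in S_1$. The Kadison–Schwarz inequality gives $\|w_sE_{s+1}(B)q_{s+1}\|\lesssim k^{-1/2}$. By orthogonality, $\|\sum a_sE_{s+1}(B)q_{s+1}\|_2\lesssim k^{-1/2}$.
* Take projections $e_s$ for $\tilde w_0^2\in S_u$ and $q'_s$ for $B^*B\in S_{p'/2}$. Then $\|e_{s+1}\tilde w_s\|\lesssim k^{-1/(2u)}$ and $\|E_{s+1}(B)q'_{s+1}\|\le k^{-1/p'}$. Hence $\|\sum e_{s+1}b_sE_{s+1}(B)q'_{s+1}\|_2\lesssim k^{-1/2}$.
* By the Burkholder inequality, $\|\sum c_sE_{s+1}(B)q'_{s+1}\|_p\lesssim k^{-1/p'}$.

Each of these three sums has $k$th singular value $\lesssim1/k$. After multiplication by the corresponding projections $q_0$, $e_0$, $q_0'$, each differs from the corresponding part of $\Pi(A,B)$ by rank at most $2k$. Hence $s_{9k}(\Pi(A,B))\lesssim1/k$. Finally, $\|\Pi(A,B)\|_2\lesssim\|A\|_{2p}\|B\|_{2p'}\le1$ by (ii), which bounds the first singular values. ∎

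## 3. Standard symbols

Let $\mathcal A$ be the Banach algebra of functions $\int e^{i\xi\cdot x}d\nu(\xi)$, with norm $\int(1+|\xi|)^{1/4}d|\nu|$. Write $\mathbf 1=(1,\dots,1)$. We call a symbol $\phi$ on $\mathbb R^{m+1}\setminus D$:

* *standard* if $\sup_{a\in\mathbb R,\,h>0}\|\chi(x)\phi(a\mathbf 1+hx)\|_{\mathcal A}<\infty$ for every $\chi\in C_c^\infty(\mathbb R^{m+1}\setminus D)$;
* *conical* if it is smooth and invariant under all the maps $x\mapsto a\mathbf 1+hx$;
* *null* if it is standard and vanishes at all points $(y^{\times i},w^{\times(m+1-i)})$.

Standard symbols are bounded and form an algebra containing the conical ones. Suppose that $\phi$ is standard, $\Lambda$ is linear with $\Lambda\mathbf 1=\mathbf 1$, and $\rho$ is conical and vanishes near $\Lambda^{-1}(D)\setminus D$. Then $\rho\cdot(\phi\circ\Lambda)$ is standard, because $\mathcal A$ is stable under linear substitutions.

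**Lemma 2.** *If $f^{(n-1)}$ is Lipschitz, then $f^{[n]}$ is standard, with bounds $C_{n,\chi}\|f^{(n)}\|_\infty$.*

*Proof.* On $\operatorname{supp}\chi$ we have $f^{[n]}(a\mathbf 1+hx)=g^{[n]}(x)$, where $g$ is $h^{-n}(f-\tau_a)(a+h\,\cdot)$ times a fixed cutoff. Since $\|g\|_2+\|g^{(n)}\|_2\lesssim\|f^{(n)}\|_\infty$, the Cauchy–Schwarz inequality bounds $g^{(n-1)}$ in $\mathcal A$. The function $g^{[n-1]}$ is the integral of $g^{(n-1)}(\sum t_jx_j)$ over a simplex, so it is also bounded in $\mathcal A$. By a partition of unity we may assume that $x_i\ne x_j$ on $\operatorname{supp}\chi$ for one pair $i,j$. There $g^{[n]}$ is a difference of two values of $g^{[n-1]}$ divided by $x_i-x_j$. ∎

Choose $\theta\in C_c^\infty((-1,2)^{m+1}\setminus D)$ with $\sum_{k,j\in\mathbb Z}\theta(2^kx-j\mathbf 1)=1$ off $D$. A product of a function of $x_0$ and a function of $|x-x_0\mathbf 1|$ will do. For the interval $J=2^{-k}[j-1,j+2)$, of *level* $k$, put $\phi_J(x)=\theta(2^kx-j\mathbf 1)\phi(x)$. If $\phi$ is standard, then $\phi=\sum\phi_J$, each $\phi_J$ is supported in $J^{m+1}$, and
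$$\phi_J(x)=\int e^{i\xi\cdot x/|J|}d\nu_J(\xi),\qquad\int(1+|\xi|)^{1/4}d|\nu_J|\lesssim1. \tag{4}$$
According to the residue of $(-1)^k(j-1)$ modulo $3$, the intervals $J$ fall into three *grids*. Each grid is a nested sequence of partitions of $\mathbb R$.

**Proposition 3.** *Let $\phi$ be standard, $1<p_j<\infty$ and $1/r=\sum1/p_j\le1$. Then $T_\phi$ maps $\prod S_{p_j}$ boundedly into $S_r$ if $r>1$, and into $S_{1,\infty}$ if $r=1$. If $r=1$ and $\phi$ is null, it maps boundedly into $S_1$.*

*Proof.* Only finitely many $\phi_J$ are nonzero on $(\operatorname{spec}H)^{m+1}$. Discard the others and treat each grid separately. Let $\pi_k$ replace each coordinate by the left endpoint of its cell of level $k$. If $J$ has level $k$, then $\phi_J\circ\pi_k=0$, so
$$\phi_J=\sum_{l\ge1}\phi_{J,l},\qquad\phi_{J,l}=\phi_J\circ\pi_{k+l}-\phi_J\circ\pi_{k+l-1}.$$
The function $\phi_{J,l}$ is supported in $J^{m+1}$ and vanishes when all the $x_j$ lie in one cell of level $k+l$. Change one coordinate at a time in (4) and use $|e^{it}-e^{it'}|\le2|t-t'|^{1/4}$. This shows that $\phi_{J,l}$ is $C2^{-l/4}$ times an average of products $\prod_ju_j(x_j)$, where $|u_j|\le1$ and $u_j$ is constant on cells of level $k+l$.

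Fix $l$ and a residue class of levels modulo $l$. Take the partitions at these levels as the $\mathcal P_s$, and let $\psi=\sum_s\sum_{J\in\mathcal P_s}\phi_{J,l}$. Split the $s$th term according to the set $\Gamma\neq\emptyset$ of those $j$ for which $x_{j-1}$ and $x_j$ lie in different cells of $\mathcal P_{s+1}$. This gives $\psi=\sum_\Gamma\psi_\Gamma$. Choosing the products independently for different $J$, we see that $T_{\psi_\Gamma}(V_1,\dots,V_m)$ is $C2^{-l/4}$ times an average of sums
$$\sum_su_{s,0}Y_{s,1}u_{s,1}\cdots Y_{s,m}u_{s,m}$$
with coefficients $u_{s,j}$. These commute with every $E_{s+1}V_j$. So each sum is $\Pi_\Gamma$ with the $V_j$, $j\in\Gamma$, replaced by transforms as in Lemma 1(i). If $\Gamma=\{i\}$, only $V_i$ is changed, and the average can be taken inside that argument. Thus no convexity of $S_{1,\infty}$ is needed.

Lemma 1 now bounds $T_{\psi_\Gamma}$ by $C2^{-l/4}$ in the first two assertions. If $\phi$ is null, then $\psi_\Gamma=0$ for $|\Gamma|=1$, and Lemma 1(ii) gives the same bound into $S_1$. Sum over $\Gamma$, the $l$ residue classes, and $l$. In the weak case use $\|\sum X_i\|_{1,\infty}^{1/2}\le\sum\|X_i\|_{1,\infty}^{1/2}$. ∎

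## 4. Extrapolation and lifting

For a kernel $K$, let $\|K\|_{\mathfrak M}$ be the supremum of the Schur multiplier norms of its finite submatrices. This norm is the same on $S_\infty$, on $S_1$, and for block matrices. Call a standard symbol $\phi(x,y,z)$ *good* if
$$\sup_y\|\phi(\cdot,y,\cdot)\|_{\mathfrak M}<\infty .$$
This is equivalent to boundedness of $T_\phi:S_2\times S_2\to S_1$ [CLPST]. In one direction, use $\sum_y\|VP_y\|_2\|P_yB\|_2\le\|V\|_2\|B\|_2$. In the other, test on rank one matrices. In particular, null symbols are good.

**Proposition 4.** *If $\phi$ is good, then $T_\phi:S_p\times S_{p'}\to S_1$ is bounded for all $1<p<\infty$.*

*Proof.* Taking adjoints, we may assume $p>2$. Put $\lambda=(x-z)^2/\big((x-y)^2+(x-z)^2\big)$. The symbol $\lambda\,\phi(x,y,z)+(1-\lambda)\,\phi(x,z,y)$ is symmetric in $y,z$ and differs from $\phi$ by a null symbol. So we may assume that $\phi$ is symmetric in $y,z$.

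Fix $X$ with $\|X\|\le1$. Then $\operatorname{Tr}XT_\phi(V,B)=\operatorname{Tr}ZB$, where
$$Z=Z(V)=\sum\phi(x,y,z)P_zXP_xVP_y .$$
We know that $\|Z\|_2\lesssim\|V\|_2$, and we must prove that $\|Z\|_p\lesssim\|V\|_p$. We claim that for each dyadic interval $I$, with concentric triple $3I$,
$$\|(1-P_{3I})ZP_I\|+\|P_IZ(1-P_{3I})\|\lesssim\|V\|. \tag{5}$$

Let $c$ be the centre of $I$. For $y\in I$ and $z\notin3I$, write
$$\phi(x,y,z)=\phi(x,c,z)+\sum_J\big(\phi_J(x,y,z)-\phi_J(x,c,z)\big).$$
The first term acts as a bounded Schur multiplier on $X$. The sum involves only intervals $J$ that meet $I$ and have $|J|\ge|I|$, and there are boundedly many of each length. By (4), the $J$th term is $C(|I|/|J|)^{1/4}$ times an average of products of functions of one variable bounded by $1$. This bounds the first norm in (5). For the second, freeze $z$ instead. By symmetry, $\phi(x,y,c)$ acts as a bounded Schur multiplier on $V$.

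The diagonal part $\sum_yP_yZP_y$ is bounded on $S_2$. It is also bounded on $S_\infty$, since $P_yZP_y=P_yX\phi(H,y,y)VP_y$. Hence it is bounded on $S_p$.

The set $\{z\ne y\}$ is tiled by the dyadic squares $I\times I'$ with $I'\not\subset3I$ whose parents satisfy $\hat I'\subset3\hat I$. Put $J=3\hat I$. Sort the squares into finitely many families according to the grid of $J$, its level modulo $3$, and the position of the square in $J\times J$. Fix a family. Let $\mathcal P_s$ be the partitions of that grid at those levels, and let $Z'=\sum P_IZP_{I'}$, summed over the family.

If $J\in\mathcal P_s$, the cells of $\mathcal P_{s+1}$ are shorter than $I$, so none meets both $I$ and $I'$. Thus $d_sZ'$ is a direct sum of blocks $P_IZP_{I'}$, and $\|d_sZ'\|\lesssim\|V\|$ by (5).

A cell $K\in\mathcal P_s$ is a union of three dyadic intervals $K_i$. Only squares from coarser levels with $I'\supset K_i$ contribute to $(1-P_K)Z'P_{K_i}$. Their intervals $I$ are pairwise disjoint and miss $3K_i$. So $(1-P_K)Z'P_{K_i}=P_\Omega ZP_{K_i}$ for a set $\Omega$ disjoint from $3K_i$, and (5) applies. The same argument bounds $P_KZ'(1-P_K)$.

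By (3), $V\mapsto Z'$ is bounded from $S_\infty$ to BMO. It is bounded on $S_2$, hence on $S_p$. ∎

Call $(\alpha,\beta)$ a *good pair* if $\alpha(x,y)=\phi(x,y,y)$ and $\beta(x,y)=\phi(y,y,x)$ for some good $\phi$. Good pairs form a vector space. Fix a smooth function $\sigma$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[2,\infty]$. For standard $\alpha,\beta$ define the standard symbol
$$\phi_{\alpha,\beta}(x,y,z)=\alpha(x,y)\,\sigma\Big(\frac{|z-y|}{|x-y|}\Big)+\beta(z,y)\Big(1-\sigma\Big(\frac{|z-y|}{|x-y|}\Big)\Big).$$
Any standard $\phi$ with restrictions $\alpha,\beta$ differs from $\phi_{\alpha,\beta}$ by a null symbol. So one is good exactly when the other is.

**Lemma 5.** *Let $(\alpha,\beta)$ be a good pair and $1\le a<n$. There is a standard $\psi$ on $\mathbb R^{n+1}$ such that $T_\psi:\prod S_{p_j}\to S_1$ is bounded for all exponents as in (e), and*
$$\psi(y^{\times i},w^{\times(n+1-i)})=\begin{cases}\alpha(y,w),&1\le i\le a,\\\beta(w,y),&a<i\le n.\end{cases}$$

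*Proof.* Put $\ell=|x_a-x_0|$ and $\ell'=|x_n-x_a|$. Let $L$ and $L'$ be the Euclidean norms of $(x_j-x_{j-1})_{j\le a}$ and $(x_j-x_{j-1})_{j>a}$. Take a smooth $\kappa$ that vanishes on $[0,\frac12]$ and has $\kappa(1)=1$. Then $\rho=\kappa(\ell/L)$ is conical in $x_0,\dots,x_a$, and $\rho'=\kappa(\ell'/L')$ is conical in $x_a,\dots,x_n$. The symbols $\tilde\alpha=\alpha(x_0,x_a)\rho$ and $\tilde\beta=\beta(x_n,x_a)\rho'$ are standard in these two groups of variables. Define
$$\psi=\tilde\alpha\,\sigma(L'/\ell)+\tilde\beta\,\big(1-\sigma(\ell'/L)\big).$$
The cutoffs $\rho\,\sigma(L'/\ell)$ and $\rho'(1-\sigma(\ell'/L))$ are conical on $\mathbb R^{n+1}$. They are supported where $\ell\gtrsim L+L'$ and $\ell'\gtrsim L+L'$ respectively. So $\psi$ is standard, and it has the required values.

Expanding both sides shows that
$$\psi=\phi_{\alpha,\beta}(x_0,x_a,x_n)\rho\rho'+\tilde\alpha(1-\rho')+(1-\rho)\tilde\beta+\tilde\alpha\,\nu+\nu'\tilde\beta, \tag{6}$$
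where
$$\nu=\big(1-\sigma(\ell'/\ell)\big)\rho'-\big(1-\sigma(L'/\ell)\big),\qquad\nu'=\sigma(\ell'/\ell)\rho-\sigma(\ell'/L).$$
The symbol $\nu$ is conical in $(x_0,x_a,\dots,x_n)$. It vanishes when $L'=0$, and also when $\ell=0$ and $\ell'=L'$. So it is null. Likewise $\nu'$ is null in $(x_0,\dots,x_a,x_n)$.

By Proposition 3, the operators $T_\rho$ and $T_{\tilde\alpha}$ map $(V_1,\dots,V_a)$ boundedly into $S_p$, where $1/p=\sum_{j\le a}1/p_j$. Similarly $T_{\rho'}$ and $T_{\tilde\beta}$ map the remaining arguments into $S_{p'}$.

The first term of (6) gives $T_{\phi_{\alpha,\beta}}(T_\rho(\cdots),T_{\rho'}(\cdots))$, which Proposition 4 bounds. The next two give products, which Hölder's inequality bounds. The last two give $T_\nu(T_{\tilde\alpha}(\cdots),V_{a+1},\dots,V_n)$ and $T_{\nu'}(V_1,\dots,V_a,T_{\tilde\beta}(\cdots))$, which are covered by the null case of Proposition 3. ∎

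## 5. Equivalence of (c) and (e)

For $t\ne0$ put $F_t(x,y)=F(y+t(x-y),y)$. Writing $\tau_y-\tau_w=(f-\tau_w)-(f-\tau_y)$ gives, for $s=2,\dots,n+1$,
$$\frac{(\tau_y-\tau_w)(w+s(y-w))}{(y-w)^n}=s^nF_s(y,w)-(s-1)^nF_{1-s}(w,y). \tag{7}$$
The left side is a polynomial in $s$ of degree less than $n$, so these $n$ values determine it. Its coefficient of $s^{n-1}$ is $f^{(n-1)}[y,w]/(n-1)!$. Hence *if $F$ is bounded on some strip $|x-y|\le\delta$, then $f^{(n-1)}$ is Lipschitz.*

The operator Lipschitz seminorm of a function is comparable to the $\mathfrak M$-norm of its divided difference, and bounded changes on the diagonal are immaterial [AP16]. The divided difference of $f[\cdot,y^{\times(n-1)}]$ is
$$\Phi(x,y,z)=f[x,y^{\times(n-1)},z].$$
So (c) says that $\sup_y\|\Phi(\cdot,y,\cdot)\|_{\mathfrak M}<\infty$. This forces $F(x,y)=\Phi(x,y,y)$ to be bounded. By Lemma 2, (c) therefore holds if and only if $\Phi$ is a good standard symbol.

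**(e)⇒(c).** Let $H$ have simple spectrum, with eigenvectors $e_x$. Take $V_1=ue_y^*$, $V_n=e_yv^*$, and $V_j=e_ye_y^*$ otherwise. The output is the matrix $(u_x\Phi(x,y,z)\bar v_z)$, and (c) follows.

**(c)⇒(e) for all exponents.** For $t,t'\neq0$ the symbol $\Phi(y+t(x-y),\,y,\,y+t'(z-y))$ is good. So $(F_t,F_{t'})$ is a good pair. By linearity, a pair of finite sums $(\sum c_tF_t,\sum c'_tF_t)$ is good whenever $\sum c_t=\sum c'_t$.

Let $\gamma_i(y,w)=f[y^{\times i},w^{\times(n+1-i)}]$ for $1\le i\le n$. This number depends only on the $(n-1)$-jets of $f$ at $y$ and $w$, and it is unchanged when $\tau_w$ is subtracted from $f$. It is therefore a linear functional of $\tau_y-\tau_w$. By affine invariance it is a linear combination of the quantities (7), with constants depending only on $n$ and $i$. Thus
$$\gamma_i(y,w)=\alpha_i(y,w)+\beta_i(w,y),$$
where $\alpha_i,\beta_i$ are universal finite linear combinations of the $F_t$. Testing on $f(x)=x^n$ shows that the coefficients of $\alpha_i$ and $\beta_i$ together sum to $1$. For the extreme indices we choose $(\alpha_1,\beta_1)=(F,0)$ and $(\alpha_n,\beta_n)=(0,F)$.

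For $1\le a<n$ the pair $(\alpha_a-\alpha_{a+1},\beta_{a+1}-\beta_a)$ has equal coefficient sums, so it is good. Let $\psi_a$ be the symbol that Lemma 5 gives for this pair and this $a$. At $(y^{\times i},w^{\times(n+1-i)})$ the sum $\sum_a\psi_a$ equals
$$\sum_{a\ge i}(\alpha_a-\alpha_{a+1})(y,w)+\sum_{a<i}(\beta_{a+1}-\beta_a)(w,y)=\gamma_i(y,w).$$
So $f^{[n]}-\sum_a\psi_a$ is null. Proposition 3 and Lemma 5 give (e). ∎

## 6. The explicit criterion

Let $Q_m$ be the operator on $L^2[0,1)$ with kernel $m(\min(s,t))$. Operators of this type were studied in [AJPR]. We need a two-sided estimate of the trace norm.

**Lemma 6.** *For step functions $m$, $\ \|m\|_\infty+\|Q_m\|_1\asymp\|m\|_\infty+\Sigma(m)$, with absolute constants.*

*Proof.* Put $v(I)=\int_I|m-m_I|^2$ and $K_I(s,t)=(m(\min(s,t))-m_I)1_{I\times I}(s,t)$. If $I_\pm$ are the halves of $I$, then $K_I-K_{I_-}-K_{I_+}$ consists of four blocks of rank at most one, each of norm at most $\sqrt{|I|v(I)}$. Summing over $I$ gives $\|Q_m\|_1\le\|m\|_\infty+4\Sigma(m)$.

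For the converse, let $\Sigma_4$ be the part of $\Sigma(m)$ coming from $4$-adic intervals. It is finite, and $\Sigma(m)\le2\Sigma_4$ by Cauchy–Schwarz. Let $I$ be $4$-adic with quarters $I_1,\dots,I_4$, and put $\mu_I=\min(v(I_1),v(I_3))$. When $\mu_I>0$, define
$$h_I=\sqrt{2/|I|}\,(1_{I_4}-1_{I_2}),\qquad g_I=\frac{(m-m_{I_3})1_{I_3}}{v(I_3)}-\frac{(m-m_{I_1})1_{I_1}}{v(I_1)}.$$
The $h_I$ are orthonormal. Each $g_I$ is orthogonal to $1$ and to $m$, and on each quarter of $I$ it is a linear combination of $1$ and $m$. So the $g_I$ are pairwise orthogonal.

The function $Q_mh_I$ vanishes on $I_1$ and equals $\sqrt{|I|/8}\,(m-m_{I_2})$ on $I_3$. Thus $\langle Q_mh_I,g_I\rangle=\sqrt{|I|/8}$, while $\|g_I\|_2^2\le2/\mu_I$. It follows that $\sum_I\sqrt{|I|\mu_I}\le4\|Q_m\|_1$. Since $\sum_iv(I_i)\le v(I)$,
$$\sum_{i=1}^4\sqrt{|I_i|v(I_i)}\le\tfrac{\sqrt3}2\sqrt{|I|v(I)}+\tfrac12\sqrt{|I|\mu_I}.$$
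Summing over $I$ gives $\Sigma_4\le\|m\|_\infty+\frac{\sqrt3}2\Sigma_4+2\|Q_m\|_1$. ∎

**Proof of (c)⇔(d).** Both conditions imply that $F$ is bounded, so assume this. Up to a factor $2$, the norm $\|M\|_{\mathfrak M}$ of a square matrix is the supremum of $\|(\sqrt{p_jp_k}M_{jk})\|_1$ over probability vectors $p$. For $M_{jk}=m_{\min(j,k)}$ this trace norm is $\|Q_m\|_1$, where $m$ takes the successive values $m_j$ on intervals of length $p_j$. By Lemma 6, (d) is equivalent to
$$\big\|\big(F(x_{\min(j,k)},y)\big)_{j,k}\big\|_{\mathfrak M}\le C\quad\text{for all $y$ and all $(x_j)$ lacunary at }y. \tag{8}$$
Condition (c) is equivalent to the goodness of $\phi_{F,F}$. On lacunary sequences $\phi_{F,F}(x_j,y,x_k)=F(x_{\min(j,k)},y)$. So (c) implies (8).

Conversely, assume (8). Translate so that $y=0$, and write $F(x)=F(x,0)$ and $c_j=F(2^{-j})$. Let $A_j=\{2^{-j-1}<|x|\le2^{-j}\}$. For $x\in A_j$ and $z\in A_k$,
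$$\phi_{F,F}(x,0,z)=c_{\min(j,k)}+(F(x)-c_j)1_{j<k}+(F(z)-c_k)1_{k<j}+\mathrm{Err}(x,z).$$
The error is supported on $|j-k|\le1$. Its blocks have uniformly bounded $\mathfrak M$-norm, because $F$ is bounded and $\sigma(|z|/|x|)$ is smooth and dilation invariant. So the error is a bounded Schur multiplier. So are the row $x=0$ and the column $z=0$, and by (8) so is $c_{\min(j,k)}$.

By symmetry it remains to treat $(F(x)-c_j)1_{j<k}$. Choose $x_j\in A_j$ with $|F-c_j|\le2|F(x_j)-c_j|$ on $A_j$. It suffices to bound $(F(x_j)-c_j)1_{j<k}$ with $j$ in one residue class modulo $4$. The sequence
$$\dots,\ x_j,\ 2^{-j-2},\ x_{j+4},\ 2^{-j-6},\ \dots$$
is lacunary. Subtracting consecutive rows of its matrix in (8), and repeating columns, bounds $(F(x_j)-c_{j+2})1_{j<k}$. The same argument with $2^{-j}$ in place of $x_j$ bounds $(c_j-c_{j+2})1_{j<k}$. Now subtract the two kernels. ∎

For $f\in C_b^{n-1}$, *it suffices to check (8) when all $|x_j-y|\le1$.* Indeed, $|F(x,y)|\lesssim|x-y|^{-1}$ for $|x-y|>1$, which is summable along a lacunary sequence, and each kernel $1_{\min(j,k)=i}$ has $\mathfrak M$-norm at most $2$.

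## 7. Completion of Theorems A and C, and Corollary B

Let $f_\varepsilon\in C_b^\infty$ be the standard mollifications of $f$. Our matrix estimates are invariant under translation of $f$, so they pass to $f_\varepsilon$ with the same constants. The implication (b)⇒(a) is trivial.

**(a)⇒(e).** There are $C,\delta>0$ such that $\|\mathcal R_n(f;H,V)\|_1\le C\|V\|_n^n$ for all Hermitian matrices with $\|V\|_n\le\delta$. Otherwise choose pairs with $\|V_k\|_n^n\le2^{-k}$ and $\|\mathcal R_n(f;H_k,V_k)\|_1>4^k\|V_k\|_n^n$. The direct sum of $\lfloor2^{-k}\|V_k\|_n^{-n}\rfloor$ copies of each pair then violates (a).

The scalar case and (7) show that $f^{(n-1)}$ is Lipschitz. Apply the estimate to $f_\varepsilon$ and $tV$, and let $t\to0$. This gives $\|T_{f_\varepsilon^{[n]}}(V,\dots,V)\|_1\le C\|V\|_n^n$ for Hermitian $V$. Now use $H\otimes1_{n+1}$ and
$$V=\sum_{j=1}^n(V_j\otimes e_{j-1,j}+V_j^*\otimes e_{j,j-1}).$$
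The $(0,n)$ block of the output is $T_{f_\varepsilon^{[n]}}(V_1,\dots,V_n)$. Letting $\varepsilon\to0$ gives (e) with all $p_j=n$.

**(e)⇒(b).** For smooth $g$ and Hermitian matrices,
$$\begin{aligned}\mathcal R_n(g;H,V)-\mathcal R_n(g;H,W)={}&T_{g^{[n]}}^{H+V,H+W,H,\dots,H}(V-W,W^{\times(n-1)})\\&+\sum_{j=1}^{n-1}T_{g^{[n]}}^{H+V,H,\dots,H}(V^{\times j},V-W,W^{\times(n-1-j)}).\end{aligned} \tag{9}$$
For $g(x)=(z-x)^{-1}$ this follows by telescoping from $\mathcal R_n(g;H,V)=g(H+V)(Vg(H))^n$. The general case follows by linearity, since both sides depend only on a finite jet of $g$ at finitely many points. By Section 5 we may take all $p_j=n$ in (e). Hence, uniformly in $\varepsilon$,
$$\|\mathcal R_n(f_\varepsilon;H,V)-\mathcal R_n(f_\varepsilon;H,W)\|_1\le C\|V-W\|_n(\|V\|_n+\|W\|_n)^{n-1}. \tag{10}$$

We use two consequences of Peller's multiple operator integral estimates [P06]. First, for $g\in C_b^\infty$ the remainder is norm continuous under bounded perturbations of $H$ and $V$. Second, for $q\in\{1,\infty\}$ and inhomogeneous Besov norms,
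$$\|\mathcal R_n(g;H,V)\|_q\lesssim\sum_{k=1}^{n-1}\|g\|_{B^k_{\infty,1}}\|V\|^{k-1}\|V\|_q. \tag{11}$$

Approximate $H$ in norm by operators with pure point spectrum, and compress $V,W$ to the spans of finitely many eigenvectors. By lower semicontinuity of the trace norm, (10) holds for all self-adjoint $H$ and all self-adjoint $V,W\in S_n$.

Since $f^{(n-1)}$ is Lipschitz, $f_\varepsilon\to f$ in $B^k_{\infty,1}$ for $k<n$. By (11), $\mathcal R_n(f_\varepsilon;H,V)\to\mathcal R_n(f;H,V)$ in norm, and also in $S_1$ when $V$ has finite rank. By the equicontinuity (10), the convergence holds in $S_1$ for every $V=V^*\in S_n$. Formula (1) holds for $f_\varepsilon\in B^n_{\infty,1}$ by [AP11], and $f_\varepsilon^{(n)}\to f^{(n)}$ boundedly almost everywhere. This proves (b) and completes Theorem A. ∎

**Proof of Theorem C.** For $f_\varepsilon$ and matrices, use (9) with $W=0$, Lemma 2 and Proposition 3. The approximations just used converge in operator norm, so they preserve bounds on singular values. ∎

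**Proof of Corollary B.** Assume the bound on $\omega$. Let $x_1,x_2,\dots$ be lacunary at $y$ with $|x_1-y|\le1$. Then
$$|F(x_j,y)-f^{(n)}(y)/n!|\lesssim\omega(2^{1-j})\lesssim1/\log(j+1).$$
So (8) follows once we know that $1_{j\le k}/\log(j+1)$ is a Schur multiplier. Let $B_r=\{j:2^{2^r}\le j+1<2^{2^{r+1}}\}$. Triangular truncation in dimension $d$ has norm $O(\log d)$, so the diagonal blocks $B_r\times B_r$ have uniformly bounded norms. The part on $B_r\times\bigcup_{r'>r}B_{r'}$ has norm $O(2^{-r})$, which is summable.

Conversely, take $f\in C_c^n$ such that $f^{(n)}$ has modulus $O(\omega)$ and equals $\operatorname{sgn}(x)\,\omega(|x|)$ on $[-1,1]$. By concavity, $\operatorname{sgn}(x)F(x,0)\gtrsim\omega(|x|)$ there. Let $x(\cdot)$ take the value $(-2)^{-j}$ on the $j$th of $2^N$ equal intervals. Each of the first $N$ dyadic generations contributes at least $c\,\omega(2^{-2^N})$ to $\Sigma(F(x(\cdot),0))$. So (d) forces $\omega(2^{-2^N})=O(1/N)$, and monotonicity of $\omega$ finishes the proof. ∎

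**Remark.** One might guess from the case $n=1$ that the answer is "$f^{(n-1)}$ is operator Lipschitz". This condition implies (c), because $f[x,y^{\times(n-1)}]$ is a weighted integral of $f^{(n-1)}(y+s(x-y))$ over $s\in[0,1]$. It is not necessary.

To see this, let $g_N=\operatorname{Im}\prod_{k=1}^N(1+iN^{-1/2}\cos4^kx)$. These functions are uniformly bounded and have degree less than $4^{N+1}$. So they have norm $O(\log N)$ in the space of periodic mean-zero functions with modulus $O(1/\log\log(1/t))$. But $\sum_k|\hat g_N(4^k)|=\sqrt N/2$. By uniform boundedness, that space contains a $g$ with $\sum_k|\hat g(4^k)|=\infty$. The periodic $f$ with $f^{(n)}=g$ satisfies (b). Yet $f^{(n-1)}\notin B^1_{1,1}(\mathbb T)$, so $f^{(n-1)}$ is not operator Lipschitz, by Peller's necessary condition [AP16].

In contrast, every $f\in\mathfrak F_n(\mathbb T)$ has $f^{(n-1)}$ operator Lipschitz, since $f^{(n-1)}[y,w]=(n-1)!\sum_i\gamma_i(y,w)$. So the class in Theorem D is strictly larger than that of [CPS].

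## 8. Proof of Theorem D

Let (e$_{\mathbb T}$) be the statement that $T_{f^{[n]}}:S_n\times\dots\times S_n\to S_1$ is bounded for unitary matrices. For $k<n$ the Fourier series of $f^{[k]}$ converges absolutely, with norm $\lesssim\|f\|_{\mathcal F}$. So these lower order symbols are bounded for all Hölder exponents.

*Step 1: (ii)⇔(e$_{\mathbb T}$).* Put $e(x)=e^{ix}$ and $g=f\circ e$. The chain rule for divided differences [FL] reads
$$g[x_0,\dots,x_n]=\sum_{k=1}^n\ \sum_{0=i_0<\dots<i_k=n}f[e(x_{i_0}),\dots,e(x_{i_k})]\prod_{j=1}^ke[x_{i_{j-1}},\dots,x_{i_j}].$$
On a closed interval of length less than $2\pi$, the factors $e[\cdots]$ are smooth and $e[x,x']\ne0$. So boundedness for $g^{[n]}$ on such an interval is equivalent to boundedness for $f^{[n]}$ on the corresponding arc.

Cut $\mathbb T$ into $n+2$ equal arcs. Any $n+1$ of them lie in a proper closed arc, so (ii) implies (e$_{\mathbb T}$). Conversely, (e$_{\mathbb T}$) and the rank one test bound the kernel $g[x,y^{\times(n-1)},z]$ in $\mathfrak M$ on $|x-y|,|z-y|\le1$, uniformly in $y$. As in Sections 5 and 6, this shows that $g^{(n-1)}$ is Lipschitz and gives (8) for $g$ when $|x_j-y|\le1$. As noted at the end of Section 6, that suffices.

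*Step 2: unitaries.* Put $W=(e^{iA}-1)U$ and
$$\mathcal R^{\rm lin}=f(U+W)-f(U)-\sum_{k=1}^{n-1}T^{U,\dots,U}_{f^{[k]}}(W^{\times k}).$$
Expanding $W$ in powers of $A$ gives
$$\mathcal R_n^{\rm mult}-\mathcal R^{\rm lin}=\sum_{k=1}^{n-1}\ \sum_{\substack{l_1,\dots,l_k\ge1\\l_1+\dots+l_k\ge n}}T^{U,\dots,U}_{f^{[k]}}\Big(\frac{(iA)^{l_1}U}{l_1!},\dots,\frac{(iA)^{l_k}U}{l_k!}\Big).$$
For $\|A\|$ in a bounded range, this has trace norm $\lesssim\|f\|_{\mathcal F}\|A\|_n^n$. The remainder $\mathcal R^{\rm lin}$ satisfies (9) with unitaries in place of Hermitian matrices, by the same resolvent computation. The analogue of (11) holds with $\|f\|_{\mathcal F}$ in place of the Besov norms.

The arguments of Section 7 therefore apply with the Fejér means $f_N$ in place of $f_\varepsilon$. The direct sum and block matrix argument gives (i)⇒(e$_{\mathbb T}$). The equicontinuity argument, starting from finite rank $A$, shows that (e$_{\mathbb T}$) implies
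$$\mathcal R_n^{\rm mult}(f_N;U,A)\to\mathcal R_n^{\rm mult}(f;U,A)\quad\text{in }S_1 .$$

*Step 3: contractions.* Assume (ii), and let $U$ be the Schäffer unitary dilation of $T$. By [CPS, proof of Theorem 3.5], $\mathcal R_n^{\rm mult}(f_N;T,A)$ is the compression of $\mathcal R_n^{\rm mult}(f_N;U,0\oplus A\oplus0)$ to the original space. So it converges in $S_1$. Its limit is $\mathcal R_n^{\rm mult}(f;T,A)$, because $\|f_N-f\|_{\mathcal F}\to0$. Formula (2) holds for $f_N$, and $f_N^{(k)}\to f^{(k)}$ boundedly almost everywhere for $k\le n$. This proves (iii). The implication (iii)⇒(i) is trivial. ∎

## References

[AJPR] A. B. Aleksandrov, S. Janson, V. V. Peller, R. Rochberg, *An interesting class of operators with unusual Schatten–von Neumann behavior*, in Function Spaces, Interpolation Theory and Related Topics, de Gruyter, 2002.

[AP11] A. B. Aleksandrov, V. V. Peller, *Trace formulae for perturbations of class $S_m$*, J. Spectr. Theory 1 (2011).

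[AP16] A. B. Aleksandrov, V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016).

[C] I. Cuculescu, *Martingales on von Neumann algebras*, J. Multivariate Anal. 1 (1971).

[CCGP24] A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, *Trace formulas for $\mathcal S^p$-perturbations and extension of Koplienko–Neidhardt trace formulas*, arXiv:2411.16426.

[CCGP26] A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, *Noncommutative $L_p$-differentiability and trace formulae*, arXiv:2602.10694.

[CLPST] C. Coine, C. Le Merdy, D. Potapov, F. Sukochev, A. Tomskova, *Resolution of Peller's problem concerning Koplienko–Neidhardt trace formulae*, Proc. London Math. Soc. 113 (2016).

[CLSS] C. Coine, C. Le Merdy, A. Skripka, F. Sukochev, *Higher order $\mathcal S^2$-differentiability and application to Koplienko trace formula*, J. Funct. Anal. 276 (2019).

[CPS] A. Chattopadhyay, C. Pradhan, A. Skripka, *Higher-order trace formulas for contractive and dissipative operators*, arXiv, July 2024.

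[CPSZ] M. Caspers, D. Potapov, F. Sukochev, D. Zanin, *Weak type commutator and Lipschitz estimates: resolution of the Nazarov–Peller conjecture*, Amer. J. Math. 141 (2019).

[CSZ] M. Caspers, F. Sukochev, D. Zanin, *Weak (1,1) estimates for multiple operator integrals and generalized absolute value functions*, Israel J. Math. 244 (2021).

[FL] M. Floater, T. Lyche, *Two chain rules for divided differences and Faà di Bruno's formula*, Math. Comp. 76 (2007).

[JX] M. Junge, Q. Xu, *Noncommutative Burkholder/Rosenthal inequalities*, Ann. Probab. 31 (2003).

[K] L. S. Koplienko, *Trace formula for perturbations of nonnuclear type*, Sibirsk. Mat. Zh. 25 (1984).

[LS] C. Le Merdy, A. Skripka, *Higher order differentiability of operator functions in Schatten norms*, J. Inst. Math. Jussieu 19 (2020).

[Me] T. Mei, *An extrapolation of operator-valued dyadic paraproducts*, J. London Math. Soc. 81 (2010).

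[Mu] M. Musat, *Interpolation between non-commutative BMO and non-commutative $L_p$-spaces*, J. Funct. Anal. 202 (2003).

[P05] V. V. Peller, *An extension of the Koplienko–Neidhardt trace formulae*, J. Funct. Anal. 221 (2005).

[P06] V. V. Peller, *Multiple operator integrals and higher operator derivatives*, J. Funct. Anal. 233 (2006).

[P16] V. V. Peller, *The Lifshitz–Krein trace formula and operator Lipschitz functions*, Proc. Amer. Math. Soc. 144 (2016).

[PSS] D. Potapov, A. Skripka, F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013).

[PSST] D. Potapov, A. Skripka, F. Sukochev, A. Tomskova, *Multilinear Schur multipliers and applications to operator Taylor remainders*, Adv. Math. 320 (2017).

[T] Y. Tian, *Weak (1,1) Schur multipliers and the Hörmander–Mikhlin–Schur theorem*, arXiv:2610.20339.
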